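\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\def\sH{{\mathsf H}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bH{{\mathbb H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\gB{{\mathfrak B}}
\def\gR{{\mathfrak R}}
\def\gS{{\mathfrak S}}
\def\gZ{{\mathfrak Z}}
\def\gp{{\mathfrak p}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\noindent{\large\bf Elementary relativistic systems in quaternionic Hilbert space: How the sign of the energy makes them complex}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small {\bf Abstract}. Moretti and Oppio proved that an elementary relativistic system with non-negative squared mass, described in a quaternionic Hilbert space, is equivalent to a complex one. The equivalence is given by a Poincar\'e invariant complex structure, unique up to sign. Their result has two versions, one for irreducible unitary representations and one for actions on the projector lattice of an irreducible von Neumann algebra. We give short proofs of both, with the original hypotheses and conclusions, using only textbook facts about complex Hilbert spaces. In the first version, the complex structure is an explicit function of the four-momentum. It is therefore central, and the complex Schur lemma determines the algebra of observables. The second version then follows from a commutator identity. We need neither the corresponding theorem for real Hilbert spaces, nor the classification of irreducible quaternionic von Neumann algebras, nor Wigner's classification.}

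\tableofcontents

\section{Introduction}

Sol\`er's theorem \cite{Soler} leaves three choices for the scalars of a quantum theory: $\bR$, $\bC$ and the quaternions $\bH$. For elementary relativistic systems, Moretti and Oppio reduced the real choice \cite{MO1} and the quaternionic choice \cite{MO2} to the complex one. This work concerns the quaternionic reduction.

\subsection{Quaternionic Hilbert spaces}

Throughout, $\sH\neq\{0\}$ is a separable quaternionic Hilbert space. Scalars act on the right and $\langle x|yq\rangle=\langle x|y\rangle q$. We write $\gB(\sH)$ for the real $^*$-algebra of bounded $\bH$-linear operators, and $\gS'$ for the {\bf commutant} in $\gB(\sH)$ of a subset $\gS$. The subset is {\bf irreducible} if $\{0\}$ and $\sH$ are its only invariant closed subspaces. When $\gS$ is $^*$-closed, this means that $0$ and $I$ are the only orthogonal projectors in $\gS'$.

A {\bf von Neumann algebra} is a $^*$-subalgebra $\gR$ with $\gR=\gR''$. Its centre is $\gZ_\gR:=\gR\cap\gR'$, and its lattice of orthogonal projectors is $\cL_\gR(\sH)$. A {\bf complex structure} is an operator $J\in\gB(\sH)$ with $J^*=-J$ and $J^2=-I$. We identify $\bC$ with $\bR+\bR j\subset\bH$, so the complex imaginary unit is always called $j$.

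\subsection{Main results of this work}

We prove the two main theorems of \cite{MO2}, found in Sections 7 and 8 of that paper. They are Theorems \ref{first} and \ref{second} below.

The original proof of the first theorem regards $\sH$ as a complex space and splits the representation into two irreducible complex ones. Each is handled by \cite[Thm 4.3]{MO1}, which supplies the key invariance of the polar factor $J_0$ of the generator of time translations. The algebra of observables is then identified by classifying the commutants of irreducible quaternionic von Neumann algebras into three types. The second theorem is proved by excluding two of these types in turn, once with the help of the real theory, and then adapting \cite[Prop.~5.17]{MO1}. Gantner \cite{Gantner} also obtained the quaternionic reduction, again by applying the arguments of \cite{MO1}.

The present proof consists of three steps.
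\begin{enumerate}[(1)]
\item In terms of the spectral measure $E$ of the translations, $J_0=\int j\sgn(p_0)\,dE$. This shows that $J_0$ is central for \emph{every} representation with non-negative squared mass, irreducible or not (Proposition \ref{sign}).
\item Given a central complex structure, the complex Schur lemma computes both the commutant and the bicommutant of an irreducible set (Proposition \ref{schur}).
\item If $J_0$ commutes with the selfadjoint elements of an algebra containing the representation, and no nonzero vector is translation invariant, then $J_0$ commutes with the whole algebra. The reason is that translations are group commutators (Lemma \ref{comm}).
\end{enumerate}
Steps (1) and (2) give the first theorem. Step (3) gives the second, with no division into cases.

Several ingredients are not new. The operator $J_0$, the underlying complex space and the restriction to the subspace $\sH_J$ are used in \cite{MO2}; for the restriction see also \cite{GMP}. We reprove what we need about them. The invariance of the sign of the energy goes back to Wigner \cite{Wigner}. Defining a complex structure by separating positive from negative frequencies is standard in field quantisation (see, e.g., \cite{GP}). Baez \cite{Baez} uses an antiunitary operator to show that generators have symmetric spectrum in real and quaternionic theories, and Pedro \cite{Pedro} pairs complex representations of opposite energy into real ones. Quaternionic representations of the Poincar\'e group, and their relation to complex ones, were already studied by Emch \cite{Emch} and Jauch \cite{Jauch}. Finally, \cite{MO2} points to \cite[Thm 9.2.12]{Oppio} for another proof that $J_0$ is a central complex structure in the irreducible case. We have not compared our argument with the texts of these last three works, and we claim no priority for the idea behind step (1). Our contribution is step (3), together with the direct derivation of both theorems from (1)--(3).

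\subsection{Tools from the complex theory}\label{tools}

We use the spectral theorem with its Borel functional calculus, Stone's theorem, and the following standard facts. All concern \emph{complex} Hilbert spaces. PVM stands for projector-valued measure.

\begin{enumerate}[{\bf (F1)}]
\item \cite[Ch.~VIII]{RS} A closed densely defined operator has a unique {\bf polar decomposition} $WP$, where $P\ge0$ is selfadjoint and $W$ is bounded, isometric on the range of $P$ and zero on its kernel.
\item (Schur, \cite[Ch.~3]{Folland}) A von Neumann algebra whose only orthogonal projectors are $0$ and $I$ equals $\bC I$.
\item (Stone--Naimark--Ambrose--Godement, \cite[Ch.~4]{Folland}) For a strongly continuous unitary representation $T$ of $\bR^4$ there is a unique PVM $E$ on $\bR^4$ with $T_a=\int e^{jp\cdot a}dE(p)$, where $p\cdot a:=\sum_{\mu=0}^3p_\mu a^\mu$. A bounded operator commuting with $T$ commutes with $E$.
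\item (G\r{a}rding, \cite[Ch.~10]{Sch}) Let $U$ be a strongly continuous unitary representation of a Lie group $G$. The span of the vectors $x[f]:=\int_Gf(g)U_gx\,dg$, with $f\in C_0^\infty(G,\bR)$ and $dg$ a left Haar measure, is dense and $U$-invariant. It is an invariant core for the generator of each one-parameter subgroup.
\end{enumerate}

\section{Quaternionic operators as complex operators}

\subsection{The underlying complex Hilbert space}

Let $(x|y)$ be the first component of $\langle x|y\rangle$ in the decomposition $\bH=\bC\oplus\bC k$. With this scalar product and with scalars restricted to $\bC$, the space $\sH$ becomes a complex Hilbert space $\sH_\bC$ with the same norm. Since $\lambda k=k\overline\lambda$ for $\lambda\in\bC$, the map
$$\cK x:=xk$$
is antiunitary on $\sH_\bC$, and $\cK^2=-I$. An operator $A$ is $\bH$-linear exactly when it is $\bC$-linear and $\cK A\cK^{-1}=A$. Identities between unbounded operators always include equality of domains.

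The next proposition allows us to do all spectral theory in $\sH_\bC$.

\begin{proposition}\label{same}
Let $A$ be a densely defined $\bH$-linear operator.
\begin{enumerate}[(a)]
\item $A$ has the same adjoint in $\sH$ and in $\sH_\bC$.
\item If $A$ is selfadjoint, it has the same PVM $P^{(A)}$ in both spaces. Its spherical spectrum in $\sH$ equals its spectrum in $\sH_\bC$, and the same holds for the point and continuous parts.
\item If $A$ is closed, a polar decomposition of $A$ in $\sH$ is also one in $\sH_\bC$, and is therefore unique.
\end{enumerate}
\end{proposition}
\begin{proof} The routine verification is in Appendix \ref{app}. \end{proof}

\subsection{Restriction to the subspace defined by a complex structure}

For a complex structure $J$, consider the closed subspace of $\sH_\bC$
$$\sH_J:=\{x\in\sH\:|\:Jx=xj\}\:.$$
We write $\gB(\sH_J)$ and $\cL(\sH_J)$ for its bounded $\bC$-linear operators and its orthogonal projectors. If $A$ is $\bH$-linear and $JA=AJ$, then $A_J$ denotes the restriction of $A$ to $D(A)\cap\sH_J$.

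\begin{proposition}\label{restr}
The map $A\mapsto A_J$ has the following properties.
\begin{enumerate}[(a)]
\item It is a norm-preserving, weakly continuous isomorphism of real unital $^*$-algebras from $\{J\}'$ onto $\gB(\sH_J)$, and it sends $J$ to $jI$.
\item It is an isomorphism of complete orthocomplemented lattices from the projectors of $\{J\}'$ onto $\cL(\sH_J)$.
\item It is a bijection from the selfadjoint operators in $\sH$ commuting with $J$ onto all selfadjoint operators in $\sH_J$. It preserves the spectrum and its point and continuous parts, and $(P^{(A)}_\Delta)_J=P^{(A_J)}_\Delta$ for every Borel set $\Delta\subset\bR$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $J$ is unitary and $J^2=-I$, the space $\sH_\bC$ is the orthogonal sum of the eigenspaces of $J$ for $\pm j$. The corresponding projectors are $x\mapsto\frac12(x\mp(Jx)j)$. The antilinear map $\cK$ commutes with $J$, so it exchanges the two eigenspaces:
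$$\sH_\bC=\sH_J\oplus\cK\sH_J\:.$$
An $\bH$-linear operator $A$ commuting with $J$ is reduced by this decomposition and commutes with $\cK$. Hence
\begin{equation}\label{block}
A=A_J\oplus\cK A_J\cK^{-1}\:.
\end{equation}
Conversely, for any $\bC$-linear operator $X$ in $\sH_J$, the operator $x+\cK y\mapsto Xx+\cK Xy$, with $x,y\in D(X)$, is $\bC$-linear, commutes with $J$ and $\cK$, and restricts to $X$. Thus $A\mapsto A_J$ is a bijection onto all $\bC$-linear operators in $\sH_J$.

(a) Restriction preserves real linear combinations and products, and sends $J$ to $jI$. By (\ref{block}) it preserves norms and adjoints. It is weakly continuous because $(x|A_Jy)$ is a component of $\langle x|Ay\rangle$.

(b) The $J$-invariant closed subspaces are stable under orthocomplements and arbitrary intersections, so the projectors of $\{J\}'$ form a complete lattice. By (a), restriction maps them bijectively onto $\cL(\sH_J)$. It preserves $P\mapsto I-P$ and, in both directions, the order relation $QP=P$. Hence it preserves all suprema and infima.

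(c) The two blocks in (\ref{block}) are antiunitarily equivalent. So $A$ is selfadjoint if and only if $A_J$ is, and then $P^{(A)}_\Delta=P^{(A_J)}_\Delta\oplus\cK P^{(A_J)}_\Delta\cK^{-1}$. The two PVMs therefore have the same support and the same atoms, which gives the statement on spectra.
\end{proof}

\subsection{Schur's lemma with a central complex structure}

\begin{proposition}\label{schur}
Let $\gS\subset\gB(\sH)$ be $^*$-closed and irreducible, and let $J\in\gS'\cap\gS''$ be a complex structure. Then the commutant of $\gS_J:=\{A_J\:|\:A\in\gS\}$ in $\gB(\sH_J)$ is $\bC I$, and
$$\gS'=\bR I+\bR J\:,\qquad\gS''=\{J\}'\:.$$
The only complex structures in $\gS'$ are $\pm J$.
\end{proposition}
\begin{proof}
The hypothesis on $J$ says that $\gS$ and $\gS'$ both lie in $\{J\}'$. So the isomorphism of Proposition \ref{restr}(a) maps $\gS'$ onto the commutant of $\gS_J$. That commutant thus has no nontrivial projectors, and equals $\bC I$ by (F2). Its preimage is $\gS'=\bR I+\bR J$, whence $\gS''=\{J\}'$. Finally, $aI+bJ$ is a complex structure only if $a=0$ and $b=\pm1$.
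\end{proof}

\section{Poincar\'e-group representations and the sign of the energy}\label{secsign}

The {\bf Poincar\'e group} is the connected Lie group $\cP:=SL(2,\bC)\ltimes\bR^4$, with Lie algebra $\gp$ and product
$$(S,a)(S',a')=(SS',a+\Lambda(S)a')\:,$$
where $\Lambda:SL(2,\bC)\to SO(1,3)^\uparrow$ is the covering map. In this section $U:\cP\to\gB(\sH)$ is any strongly continuous unitary representation. We put
$$\gR_U:=\{U_g\:|\:g\in\cP\}''\:,\qquad T_a:=U_{(I,a)}\:.$$
Thus $\gR_U'$ is the commutant of $U$. We let $E$ be the PVM on $\sH_\bC$ associated with $T$ by (F3), and write $E[\varphi]:=\int\varphi\,dE$ for a Borel function $\varphi:\bR^4\to\bC$.

\subsection{The mass condition}

The {\bf G\r{a}rding domain} $D_G$ is the $\bH$-span of the vectors $x[f]$. Since $x[f]q=(xq)[f]$, it is also their $\bC$-span, so (F4) applies to it. For ${\bf A}\in\gp$, the anti-selfadjoint generator of $t\mapsto U_{\exp(t{\bf A})}$ is the strong derivative at $t=0$, which is the same operator in $\sH$ and in $\sH_\bC$. Its restriction to $D_G$ is denoted by $u({\bf A})$, so the generator is $\overline{u({\bf A})}$.

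The generators of the translations along the four axes are $\widetilde P_\mu=E[jp_\mu]$. The {\bf squared-mass operator} is
$$M_U^2:=\Big(-\widetilde P_0^2+\widetilde P_1^2+\widetilde P_2^2+\widetilde P_3^2\Big)\Big|_{D_G}=E[m]\big|_{D_G}\:,\qquad m(p):=p_0^2-p_1^2-p_2^2-p_3^2\:.$$
The condition $M_U^2\ge0$ means that $\langle x|M_U^2x\rangle\ge0$ for all $x\in D_G$.

\begin{lemma}\label{cone}
If $M_U^2\ge0$, then $E$ is concentrated on the double cone $V:=\{p\:|\:m(p)\ge0\}$.
\end{lemma}
\begin{proof}
Fix $x\in D_G$ and put $\mu_x:=(x|E(\cdot)x)$. The measure $\nu:=|m|\mu_x$ is finite, because $x\in D(E[m])$. For a trigonometric polynomial $\tau(p)=\sum_nc_ne^{jp\cdot a_n}$, with $c_n\in\bC$ and $a_n\in\bR^4$, the vector $y:=E[\tau]x=\sum_n(T_{a_n}x)c_n$ lies in $D_G$. Therefore
$$0\le(y|M_U^2y)=\int|\tau|^2m\,d\mu_x\:.$$
The right-hand side is continuous in $\tau$ for the norm of $L^2(\nu)$. Trigonometric polynomials are dense in $L^2(\nu)$: if $\varphi$ is orthogonal to all of them, the finite complex measure $\varphi\nu$ has zero Fourier transform, and so vanishes. We may thus replace $\tau$ by the indicator function of $\{m<0\}$, which gives $\mu_x(\{m<0\})=0$. Hence $E(\{m<0\})$ vanishes on the dense subspace $D_G$.
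\end{proof}

\subsection{The polar factor of the time-translation generator}

\begin{proposition}\label{sign}
Assume $M_U^2\ge0$, and define $J_0:=E[j\sgn p_0]$ and $|\widetilde P_0|:=E[\,|p_0|\,]$, where $\sgn0:=0$.
\begin{enumerate}[(a)]
\item Both operators are $\bH$-linear, and $\widetilde P_0=J_0|\widetilde P_0|$ is the polar decomposition of $\widetilde P_0$.
\item $J_0\in\gR_U\cap\gR_U'$.
\item $J_0^*=-J_0$, and $E_0:=I+J_0^2$ is the orthogonal projector onto the space of vectors fixed by all translations.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $g=(S,b)\in\cP$ and $\Lambda:=\Lambda(S)$. We have $\cK T_a\cK^{-1}=T_a$, with $\cK$ antilinear, and $U_gT_aU_g^{-1}=T_{\Lambda a}$. So the two PVMs $\Delta\mapsto\cK E(-\Delta)\cK^{-1}$ and $\Delta\mapsto U_gE(\Lambda^{\mathsf T}\Delta)U_g^{-1}$ also represent $T$, and both equal $E$ by (F3). Consequently
\begin{equation}\label{cov}
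\cK E[\varphi(p)]\cK^{-1}=E\big[\,\overline{\varphi(-p)}\,\big]\:,\qquad U_gE[\varphi(p)]U_g^{-1}=E[\varphi(\Lambda^{\mathsf T}p)]\:.
\end{equation}

(a) The functions $j\sgn p_0$ and $|p_0|$ satisfy $\overline{\varphi(-p)}=\varphi(p)$, so the two operators are $\bH$-linear by (\ref{cov}). The product of the functions is $jp_0$. The first has modulus one where the second is nonzero, and vanishes elsewhere. This gives the properties listed in (F1).

(b) The matrix $\Lambda^{\mathsf T}$ is an orthochronous Lorentz transformation, so it preserves $\sgn p_0$ on $V$. By Lemma \ref{cone} and (\ref{cov}), $J_0\in\gR_U'$. Every element of $\gR_U'$ is $\bC$-linear and commutes with $T$, hence with $E$, hence with $J_0$. So $J_0\in\gR_U''=\gR_U$.

(c) The function $j\sgn p_0$ is imaginary, and its only zero on $V$ is $p=0$. Thus $J_0^*=-J_0$ and $E_0=E(\{0\})$. A vector $x$ is fixed by all the unitaries $T_a$ if and only if $(x|T_ax)=\|x\|^2$ for all $a$. This says that the Fourier transform of $\mu_x$ is constant, that is, $\mu_x$ is concentrated at $0$, that is, $E(\{0\})x=x$.
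\end{proof}

\section{Quaternionic Wigner relativistic elementary systems (WRES)}

\begin{definition}[\cite{MO2}]
A quaternionic or complex {\bf WRES} is a strongly continuous unitary representation $U$ of $\cP$, on a separable Hilbert space over the respective scalars, which is irreducible and {\bf locally faithful}, i.e., injective near the identity. Its {\bf observables} are the selfadjoint operators whose PVM takes values in $\gR_U$.
\end{definition}

\noindent Here is the first theorem of Moretti and Oppio.

\begin{theorem}\label{first}
Let $U$ be a quaternionic WRES on $\sH$ with $M_U^2\ge0$, and let $\widetilde P_0=J_0|\widetilde P_0|$ be the polar decomposition.
\begin{enumerate}[(a)]
\item $J_0$ is a complex structure and belongs to $\gR_U$.
\item $J_0\in\gR_U'$, and $J_0$ is the same in all reference frames related by $\cP$.
\item $J_0(D_G)=D_G$, and $J_0u({\bf A})=u({\bf A})J_0$ for all ${\bf A}\in\gp$.
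\item Let $J_1$ be a complex structure. If $J_1\in\gR_U'$, or if $J_1u({\bf A})=u({\bf A})J_1$ for all ${\bf A}\in\gp$, then $J_1=\pm J_0$.
\item For all ${\bf A}\in\gp$, the operator $J_0\overline{u({\bf A})}$ equals $\overline{u({\bf A})}J_0$ and is an observable.
\item $g\mapsto(U_g)_{J_0}$ is a complex WRES on $\sH_{J_0}$, with von Neumann algebra $\gB(\sH_{J_0})$ and lattice $\cL(\sH_{J_0})$. The map $A\mapsto A_{J_0}$ is a bijection from the observables of $U$ onto all selfadjoint operators in $\sH_{J_0}$. It preserves the spectrum and its point and continuous parts.
\item $\gR_U'=\bR I+\bR J_0$, and restriction to $\sH_{J_0}$ gives
\begin{enumerate}[(i)]
\item a norm-preserving, weakly continuous isomorphism of real unital $^*$-algebras from $\gR_U$ onto $\gB(\sH_{J_0})$, sending $J_0$ to $jI$;
\item an isomorphism of complete orthocomplemented lattices from $\cL_{\gR_U}(\sH)$ onto $\cL(\sH_{J_0})$;
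\item for each observable $A$, bounded or not, an isomorphism $P^{(A)}_\Delta\mapsto P^{(A_{J_0})}_\Delta$ of $\sigma$-complete Boolean lattices.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) and (b). By Proposition \ref{sign}, $J_0\in\gR_U\cap\gR_U'$, so the projector $E_0=I+J_0^2$ commutes with $U$. Local faithfulness excludes $E_0=I$, and irreducibility then gives $E_0=0$. Thus $J_0$ is a complex structure. A change of frame by $g\in\cP$ replaces $\widetilde P_0$ by $U_g\widetilde P_0U_g^{-1}$, whose polar factor is $U_gJ_0U_g^{-1}=J_0$.

(f) and (g). Apply Proposition \ref{schur} to $\gS=U(\cP)$. It gives
\begin{equation}\label{RU}
\gR_U'=\bR I+\bR J_0\:,\qquad\gR_U=\{J_0\}'\:,
\end{equation}
and shows that the restricted representation has commutant $\bC I$. That representation is therefore irreducible and generates $\gB(\sH_{J_0})$. It inherits unitarity and strong continuity from $U$, and it is locally faithful because restriction is injective.

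A unitary operator commutes with a selfadjoint operator if and only if it commutes with its PVM. So, by (\ref{RU}), the observables are exactly the selfadjoint operators commuting with $J_0$. The remaining claims are now those of Proposition \ref{restr}. In particular, the map in (iii) is the isomorphism in (ii) restricted to the range of $P^{(A)}$.

(c) and (e). By (b), $J_0(x[f])=(J_0x)[f]$, so $J_0(D_G)=D_G$. Differentiating $J_0U_{\exp(t{\bf A})}=U_{\exp(t{\bf A})}J_0$ shows that the unitary $J_0$ commutes with the generator $A:=\overline{u({\bf A})}$, and hence with $u({\bf A})$. Moreover $(J_0A)^*=A^*J_0^*=AJ_0=J_0A$. This selfadjoint operator commutes with $J_0$, so it is an observable.

(d). If $J_1\in\gR_U'$, Proposition \ref{schur} gives $J_1=\pm J_0$. If the unitary $J_1$ commutes with every $u({\bf A})$, it commutes with their closures, and so with every $U_{\exp(t{\bf A})}$. The one-parameter subgroups generate the connected group $\cP$, so again $J_1\in\gR_U'$.
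\end{proof}

\section{Quaternionic relativistic elementary systems (qRES)}

\subsection{Elementary systems defined by their observables}

In the second version of the result, irreducibility is required of the algebra of observables, and the group acts on its lattice of projectors.

\begin{definition}[\cite{MO2}]\label{qRES}
A {\bf qRES} consists of an irreducible von Neumann algebra $\gR\subset\gB(\sH)$ and a locally faithful representation $h$ of $\cP$ by automorphisms of $\cL_\gR(\sH)$, subject to three conditions.
\begin{enumerate}[(i)]
\item The only projectors of $\gR$ fixed by every $h_g$ are $0$ and $I$.
\item The function $g\mapsto\mu(h_g(P))$ is continuous for each $P\in\cL_\gR(\sH)$ and each $\sigma$-additive probability measure $\mu$ on $\cL_\gR(\sH)$.
\item When $h_g(P)=U_gPU_g^{-1}$ with unitaries $U_g\in\gR$, one has
$$\cL_\gR(\sH)\subset\big(\{U_g\:|\:g\in\cP\}\cup\gZ_\gR\big)''\:.$$
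\end{enumerate}
\end{definition}

\begin{remark}
The mass condition for a qRES refers to a strongly continuous unitary representation $U$ implementing $h$. As in \cite{MO2}, such a $U$ is part of the data of the theorem below. That one always exists is a separate proposition of \cite{MO2}, which we neither use nor reprove.
\end{remark}

\subsection{Reduction to a WRES}

Condition (iii) controls only the projectors of $\gR$, and projectors need not generate a quaternionic von Neumann algebra. The following lemma removes this difficulty.

\begin{lemma}\label{comm}
Let $U$ be a unitary representation of $\cP$ with values in a $^*$-algebra $\gR\subset\gB(\sH)$. Suppose that $Z\in\gB(\sH)$ commutes with $U$ and with every selfadjoint element of $\gR$. Then
$$T_a[Z,B]=[Z,B]\qquad\text{for all }B\in\gR,\ a\in\bR^4\:.$$
\end{lemma}
\begin{proof}
For every $X\in\gR$ we have $[Z,X]=-[Z,X^*]$, since $X+X^*$ is selfadjoint. Put $C:=[Z,B]$. Taking $X=U_gB$ and then $X=B$, we find
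$$U_gC=[Z,U_gB]=-[Z,B^*U_g^{-1}]=-[Z,B^*]U_g^{-1}=CU_g^{-1}\:.$$
Hence, for all $g,g'\in\cP$,
$$U_{gg'}C=U_gCU_{g'}^{-1}=CU_g^{-1}U_{g'}^{-1}=CU_{g'g}^{-1}=U_{g'g}C\:.$$
So $U_cC=C$ for every group commutator $c=g^{-1}g'^{-1}gg'$. For $g=(S^{-1},0)$ and $g'=(I,b)$, this commutator is the translation by $b-\Lambda(S)b$. Choose $\Lambda(S)$ to be a boost of rapidity $1$ along an axis, followed by the rotation by $\pi$ about that axis. Its eigenvalues are $e,e^{-1},-1,-1$. Thus $I-\Lambda(S)$ is invertible, and every translation is such a commutator.
\end{proof}

\noindent We can now prove the second theorem of Moretti and Oppio.

\begin{theorem}\label{second}
Let $(\gR,h)$ be a qRES. Let $U:\cP\to\gR$ be a locally faithful, strongly continuous unitary representation such that $h_g(P)=U_gPU_g^{-1}$ for all $g\in\cP$ and $P\in\cL_\gR(\sH)$. Assume $M_U^2\ge0$, and let $J_0$ be the polar factor of $\widetilde P_0$.
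\begin{enumerate}[(a)]
\item $\gR$ is of quaternionic-complex type: $\gR'=\bR I+\bR J$ for a complex structure $J\in\gR$, unique up to sign. Moreover $J=\pm J_0$.
\item $U$ is irreducible and $\gR=\gR_U$.
\end{enumerate}
Thus $U$ is a quaternionic WRES, and Theorem \ref{first} identifies the system with a complex WRES on $\sH_{J_0}$.
\end{theorem}
\begin{proof}
(a) Proposition \ref{sign} does not require $U$ to be irreducible. It shows that $J_0$ and $E_0$ lie in $\gR_U\subset\gR$ and commute with $U$. So $E_0$ is fixed by $h$. Local faithfulness excludes $E_0=I$, and (i) gives $E_0=0$. Hence $J_0$ is a complex structure, and no nonzero vector is fixed by all translations.

Being in $\gR$, the operator $J_0$ commutes with $\gZ_\gR$ as well as with $U$. By (iii), it commutes with all projectors of $\gR$. The PVM of a selfadjoint element of $\gR$ commutes with $\gR'$, and so takes values in $\gR''=\gR$. Therefore $J_0$ commutes with all selfadjoint elements of $\gR$.

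By Lemma \ref{comm}, for every $B\in\gR$ the range of $[J_0,B]$ consists of translation-invariant vectors, so $[J_0,B]=0$. Thus $J_0\in\gR\cap\gR'$. Proposition \ref{schur} with $\gS=\gR$ now yields (a), together with $\gR=\{J_0\}'$.

(b) Let $P$ be a projector in $\gR_U'$. It commutes with $J_0\in\gR_U$, so $P\in\{J_0\}'=\gR$. It is then fixed by $h$, and equals $0$ or $I$ by (i). Hence $U$ is irreducible, and (\ref{RU}) gives $\gR_U=\{J_0\}'=\gR$.
\end{proof}

\section{Conclusions}

Apart from connectedness, two properties of the Poincar\'e group were used. Its Lorentz part preserves the two halves of the causal cone, which makes the sign of the energy central and gives the first theorem. Its translations are commutators, which extends this centrality to the whole algebra of a qRES and gives the second. The quaternions enter only through the antiunitary $\cK$, which exchanges positive and negative frequencies. The Hilbert space $\sH_{J_0}$ of the equivalent complex theory is simply the positive-frequency half of $\sH$, the range of $E(\{p_0>0\})$.

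\appendix
\section{Proof of Proposition \ref{same}}\label{app}

(a) If $\langle x|y\rangle=\alpha+\beta k$ with $\alpha,\beta\in\bC$, then $\langle x|yk\rangle=-\beta+\alpha k$. Hence
$$\langle x|y\rangle=(x|y)-(x|\cK y)k\:.$$
(In particular, the two scalar products agree on each $\sH_J$, which is orthogonal to $\cK\sH_J$ in $\sH_\bC$.) Since $A$ commutes with $\cK$, the identity $(x|Ay)=(z|y)$ holds for all $y\in D(A)$ if and only if $\langle x|Ay\rangle=\langle z|y\rangle$ does. So the adjoints coincide.

(b) Let $P$ be the PVM of $A$ in $\sH_\bC$. Then $\cK P\cK^{-1}$ is the PVM of $\cK A\cK^{-1}=A$, so it equals $P$, and $P$ is $\bH$-linear. Conversely, a PVM in $\sH$ is also a PVM in $\sH_\bC$ by (a). The integral $\int\lambda\,dP(\lambda)$ involves only real scalars and norm limits of vectors, so it is the same in both spaces. Thus $P$ is the unique PVM of $A$ in $\sH$.

The spherical spectrum \cite{GMP} is defined through the operators
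$$A^2-2({\rm Re}\,q)A+|q|^2I=(A-({\rm Re}\,q)I)^2+|{\rm Im}\,q|^2I\:,\qquad q\in\bH\:,$$
with domain $D(A^2)$. The quaternion $q$ lies outside the spectrum if this operator is injective, with dense range and bounded inverse. It lies in the point spectrum if the operator is not injective. It lies in the continuous spectrum if the operator is injective, with dense range and unbounded inverse. For $q\notin\bR$ the operator is selfadjoint in $\sH_\bC$ and bounded below by a positive constant, so $q$ is outside the spectrum. For $q\in\bR$ it equals $(A-qI)^2$, which by the functional calculus falls into the same one of the three cases as $A-qI$.

(c) By (a), a positive selfadjoint operator in $\sH$ is positive and selfadjoint in $\sH_\bC$. The other requirements in (F1) involve only norms, kernels and ranges, which do not depend on the scalars. $\Box$

\begin{thebibliography}{99}

\bibitem{Baez} J.~C.~Baez, \emph{Division algebras and quantum theory}, Found. Phys. {\bf 42} (2012) 819--855; arXiv:1101.5690.

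\bibitem{Emch} G.~Emch, \emph{M\'ecanique quantique quaternionienne et relativit\'e restreinte I, II}, Helv. Phys. Acta {\bf 36} (1963) 739--769, 770--788.

\bibitem{Folland} G.~B.~Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press (1995).

\bibitem{Gantner} J.~Gantner, \emph{On the equivalence of complex and quaternionic quantum mechanics}, arXiv:1709.07289.

\bibitem{GMP} R.~Ghiloni, V.~Moretti and A.~Perotti, \emph{Continuous slice functional calculus in quaternionic Hilbert spaces}, Rev. Math. Phys. {\bf 25} (2013) 1350006.

\bibitem{GP} G.~W.~Gibbons and H.~J.~Pohle, \emph{Complex numbers, quantum mechanics and the beginning of time}, Nucl. Phys. B {\bf 410} (1993) 117--142; arXiv:gr-qc/9302002.

\bibitem{Jauch} J.~M.~Jauch, \emph{Projective representation of the Poincar\'e group in a quaternionic Hilbert space}, in: E.~M.~Loebl (ed.), \emph{Group Theory and its Applications}, Academic Press (1968) 131--182.

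\bibitem{MO1} V.~Moretti and M.~Oppio, \emph{Quantum theory in real Hilbert space: How the complex Hilbert space structure emerges from Poincar\'e symmetry}, Rev. Math. Phys. {\bf 29} (2017) 1750021; arXiv:1611.09029.

\bibitem{MO2} V.~Moretti and M.~Oppio, \emph{Quantum theory in quaternionic Hilbert space: How Poincar\'e symmetry reduces the theory to the standard complex one}, Rev. Math. Phys. {\bf 31} (2019) 1950013; arXiv:1709.09246.

\bibitem{Oppio} M.~Oppio, PhD thesis, University of Trento, as cited in \cite{MO2}.

\bibitem{Pedro} L.~Pedro, \emph{On the real representations of the Poincare group}, arXiv:1309.5280.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised edition, Academic Press (1980).

\bibitem{Sch} K.~Schm\"udgen, \emph{Unbounded Operator Algebras and Representation Theory}, Birkh\"auser (1990).

\bibitem{Soler} M.~P.~Sol\`er, \emph{Characterization of Hilbert spaces by orthomodular spaces}, Comm. Algebra {\bf 23} (1995) 219--243.

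\bibitem{Wigner} E.~Wigner, \emph{On unitary representations of the inhomogeneous Lorentz group}, Ann. of Math. {\bf 40} (1939) 149--204.

\end{thebibliography}

\end{document}
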